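# Lattices of plane partitions are fractionally Calabi–Yau

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathsf P$ be a minuscule poset with Coxeter number $h$. We prove that the Serre functor of the lattice of order ideals of $\mathsf P\times[k]$ satisfies $\mathbb S^{h+k}\cong\Sigma^{k|\mathsf P|}$, for every $k$ and over every field. The proof is uniform in the Dynkin type. The case $k=1$ proves and categorifies Yıldırım's conjecture on cominuscule posets. Type $A$ gives $\mathbb S^{a+b+c}\cong\Sigma^{abc}$ for plane partitions in an $a\times b\times c$ box, as predicted by Chapoton. We also treat cyclically symmetric and totally symmetric plane partitions. In characteristics $0$ and $2$ we treat four more symmetry classes, which include the ideal lattices of the root posets of types $A$, $B$, $C$.

## 1. Introduction

For a finite poset $Q$, let $J(Q)$ be its lattice of order ideals. Let $\mathcal D(Q)$ be the bounded derived category of the incidence algebra of $J(Q)$ over a field $\Bbbk$, with shift $\Sigma$ and Serre functor $\mathbb S$. The lattice is *fractionally Calabi–Yau* if $\mathbb S^N\cong\Sigma^n$ for some $N>0$ and some $n$. The *Coxeter transformation* is the action of $\Sigma^{-1}\mathbb S$ on the Grothendieck group. We write $[k]$ for the chain $1<\dots<k$.

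This paper concerns three conjectures.

1. Chapoton conjectured that $J(\Phi^+)$ is fractionally Calabi–Yau for every root poset $\Phi^+$, and that it is derived equivalent to a Cambrian lattice (see the introduction of [Y]).
2. Yıldırım [Y] conjectured that the Coxeter transformation of $J(\mathsf P)$ has order dividing $2(h+1)$ for every cominuscule poset $\mathsf P$. These posets are also called minuscule.
3. Chapoton [C, §5] predicted, from product formulas and computed Coxeter polynomials, that plane partitions in a box give fractionally Calabi–Yau posets. He made the same prediction for the cyclically symmetric, the totally symmetric, and the totally symmetric self-complementary plane partitions.

**Previous results.** Yıldırım proved (2) for all minuscule posets except the shifted staircases, using a computer in types $E_6$ and $E_7$. Gottesman [G] proved $\mathbb S^{a+b+1}\cong\Sigma^{ab}$ for $J([a]\times[b])$, which is the box of height one, and left the shifted staircase open. Pan [Pa], building on Xing [X], treated lattices of rational Dyck paths, which include $J(\Phi^+)$ in type $A$. Rognerud [R] and Kleinau [K] proved that Tamari and Cambrian lattices are fractionally Calabi–Yau. To my knowledge, even the periodicity of the Coxeter transformation was open for general boxes and for shifted staircases.

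**Theorem A.** *Over any field, $\mathbb S^N\cong\Sigma^{|Q|}$ on $\mathcal D(Q)$ in the following cases.*

1. *$Q=\mathsf P\times[k]$ and $N=h+k$, where $\mathsf P$ is any minuscule poset, $h$ is its Coxeter number, and $k\ge1$.*
2. *$Q=[k]^3/G$ and $N=3k$, where $G=C_3$ or $S_3$ permutes the coordinates.*

For $k=1$, part (1) shows that the $(h+1)$-st power of the Coxeter transformation is $(-1)^{|\mathsf P|+h+1}$. This proves Yıldırım's conjecture. For $\mathsf P=[a]\times[b]$ it gives
$$\mathbb S^{a+b+c}\cong\Sigma^{abc}$$
for plane partitions in an $a\times b\times c$ box. Shifted staircases give the symmetric plane partitions. Part (2) gives the cyclically symmetric and the totally symmetric ones.

**Theorem B.** *Suppose that $\Bbbk$ has characteristic $0$ or $2$.*

1. *If $\Phi$ has type $A$, $B$ or $C$ and Coxeter number $h$, then $\mathbb S^{2(h+k)}\cong\Sigma^{2k|\Phi^+|}$ on $\mathcal D(\Phi^+\times[k])$ for all $k\ge1$.*
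2. *For the lattices of cyclically symmetric transpose-complementary, and of totally symmetric self-complementary, plane partitions in $[2n]^3$, the functor $\mathbb S^{6n}$ is a power of $\Sigma$.*

The lattices in B(2) are defined in §7. Together the theorems cover eight of the ten symmetry classes of plane partitions.

I do not prove Chapoton's conjectured derived equivalences with Cambrian lattices or Fukaya–Seidel categories. I also do not treat root posets of types $D$, $E$, $F$, or obtain his sharper value $\mathbb S^{3n}\cong\Sigma^{2\binom{n+1}3}$ in the totally symmetric self-complementary case.

**Method.** The proofs in [Y, G, R, K] find modules that $\mathbb S$ permutes up to shift. Here we follow subcategories instead. We show that $\mathbb S^N$ preserves the subcategory of objects supported on ideals containing $u$, for each $u$ in the bottom layer of $Q$. Half of the orbit of this subcategory is computed in §5. The other half follows from a reflection principle valid for all ranked posets (§3). A rigidity theorem (§4) then forces $\mathbb S^N$ to be a shift. Theorem B follows from Theorem A by Smith theory.

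Several ideas have antecedents. The link between $\mathbb S$ and rowmotion appears in [IM, MTY]. Our "good" elements are modelled on the reciprocity of Grinberg and Roby [GR] and on Pechenik's frame theorem [Pe]. The reflection principle is a categorical counterpart of rowvacuation [HJ]. Strings of adjoint functors like those in §4 occur in [DJW]. The use of generic nilpotent endomorphisms comes from Garver, Patrias and Thomas [GPT]. The passage from squares to triangles in §7 parallels [GR].

## 2. The Serre functor of a distributive lattice

A module is a contravariant functor $M$ from $J(Q)$ to finite-dimensional vector spaces. The simple module $S_I$ is supported at $I$. The projective $P_I$ has value $\Bbbk$ on the ideals contained in $I$, and the injective $E_I$ has value $\Bbbk$ on the ideals containing $I$. We have $\mathbb SP_I=E_I$, naturally in $I$. All equivalences below are $\Bbbk$-linear and exact, so they commute with Serre functors.

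Write $\max I$ for the set of maximal elements of $I$, and $\operatorname{add}I$ for the set of minimal elements of $Q\setminus I$. We call $Q$ *graded of rank $r$* if all its maximal chains have $r$ elements. Its ranks are then $1,\dots,r$.

### Supports

For $\mathcal A\subseteq J(Q)$, let $\mathcal D_{\mathcal A}$ be the subcategory of complexes whose cohomology is supported on $\mathcal A$. It is generated by the $S_I$ with $I\in\mathcal A$. For $u\in Q$ put
$$\mathrm{In}_u=\mathcal D_{\{I:\,u\in I\}},\qquad \mathrm{Out}_u=\mathcal D_{\{I:\,u\notin I\}}.$$
If $\mathcal A$ is one of these two sets, replacing all values outside $\mathcal A$ by zero is an exact functor $e_{\mathcal A}$. Write $e_u$ for the one attached to $\{I:u\notin I\}$.

There is a triangle $e_uM\to M\to M'\to$ with $M'\in\mathrm{In}_u$. Moreover $\mathrm{Out}_u$ is generated by the $P_I$ with $u\notin I$. With Serre duality this gives
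$$\mathrm{Out}_u^\perp=\mathrm{In}_u,\qquad {}^\perp\mathrm{In}_u=\mathrm{Out}_u,\qquad \mathrm{In}_u^\perp=\mathbb S\,\mathrm{Out}_u.\tag{2.1}$$

**Lemma 2.1.** *Let $I\subseteq J$ be ideals. Let $\Theta$ be an autoequivalence mapping each of $\mathrm{In}_u$ and $\mathrm{Out}_u$ into itself, for all $u\in J\setminus I$. If $\Theta P_J\cong\Sigma^nP_J$, then $\Theta P_I\cong\Sigma^nP_I$.*

*Proof.* The triangle above is unique by semiorthogonality, so $\Theta e_uM\cong e_u\Theta M$ for $u\in J\setminus I$. Applying all these $e_u$ to $P_J$ gives $P_I$. ∎

**Lemma 2.2** ([R, Theorem 3.1]). *If $\mathbb S^NP_I\cong\Sigma^nP_I$ for all $I$, then $\mathbb S^N\cong\Sigma^n$.*

*Proof.* The functor $\Sigma^{-n}\mathbb S^N$ is given by a complex of bimodules. By hypothesis, this complex is the incidence algebra twisted by an automorphism fixing all the vertices. The automorphism multiplies the basis element $I\subseteq J$ by a scalar $c(I,J)=c(\emptyset,J)/c(\emptyset,I)$, so it is inner. ∎

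### A formula for $\mathbb S$

Let $V$ be a finite set, and let $\mathcal X\subseteq2^V$ be convex under inclusion. Define a complex $C(\mathcal X)$ with basis $\mathcal X$, graded by cardinality. The differential adds one element of $V$ in all ways that stay in $\mathcal X$, with the signs of the exterior algebra on $V$. We use two elementary facts.

- If $\mathcal X$ is a Boolean interval with more than one element, then $C(\mathcal X)$ is acyclic.
- For $V'\subseteq V$, the complex has a filtration whose factors are shifts of the complexes obtained by fixing $Z\setminus V'$ and letting $Z\cap V'$ vary. We call these the *fibres*.

A *cube* is a pair $(X,Y)$ of disjoint subsets of $Q$ such that $u\in X$ or $v\in Y$ for every cover $u\lessdot v$. Equivalently, $K=Q\setminus Y$ is an ideal and $K\setminus\max K\subseteq X\subseteq K$. In particular $X$ is an ideal. The cubes form a convex family of subsets of $Q\sqcup Q$.

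**Lemma 2.3.** *Functorially in $M$,*
$$(\mathbb SM)(J)\cong\bigoplus_{\substack{(X,Y)\text{ a cube}\\ X\subseteq J}}M(Q\setminus Y).\tag{2.2}$$
*The summand $(X,Y)$ has degree $|X|+|Y|-|Q|$. The differential adds one element to $X$ or to $Y$, with exterior signs. For a complex $M$ one takes the total complex.*

*Proof.* It suffices to show that $\bigoplus_{(X,Y)}M(Q\setminus Y)\otimes P_X$ is a resolution of the module $M$. Order $Q\sqcup Q$ so that the two copies of each element are adjacent. The degree zero term is $\bigoplus_KM(K)\otimes P_K$. The evaluation maps, multiplied by $(-1)^{|Y|}$, define an augmentation to $M$.

Evaluate at $J$ and filter by $K=Q\setminus Y$. For fixed $K$, the set $X$ runs over the Boolean interval from $J\cup(K\setminus\max K)$ to $K$. This is empty or acyclic unless $K=J$. For $K=J$ we get one copy of $M(J)$, on which the augmentation is an isomorphism. ∎

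Write $I\to J$ if $\max I\subseteq\operatorname{add}J$.

**Lemma 2.4.** *The complex $(\mathbb SS_I)(J)$ is acyclic unless $I\to J$. In that case its cohomology is $\Bbbk$, in degree $-|\max I|$. If $Q$ is graded of rank $r$, then $\mathbb S^{r+2}S_Q\cong\Sigma^{|Q|}S_Q$.*

*Proof.* In (2.2) we have $Y=Q\setminus I$ and $I\setminus\max I\subseteq X\subseteq I\cap J$. There is exactly one such $X$ if and only if $I\to J$.

In the graded case, let $Q_j$ be the set of elements of rank $j$. The first assertion gives $\mathbb SS_{Q_{\le j}}\cong\Sigma^{|Q_j|}S_{Q_{\le j-1}}$, so $\mathbb S^rS_Q\cong\Sigma^{|Q|}S_\emptyset$. Finally $S_\emptyset=P_\emptyset$, $\mathbb SP_\emptyset=P_Q$ and $\mathbb SP_Q=S_Q$. ∎

## 3. The reflection principle

In this section $Q$ carries a function $\operatorname{rk}:Q\to\mathbb Z$ that increases by one along covers.

Call $(u,m)\in Q\times\mathbb Z$ a *site* at *time* $m$. It is *even* or *odd* according to the parity of $m-\operatorname{rk}u$. A *configuration* is a set $\omega$ of sites satisfying two conditions:

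- **(C1)** $(u,m)$ and $(u,m+1)$ are never both in $\omega$.
- **(C2)** If $u\lessdot v$ and $(u,m)$ is odd, then $(u,m)\in\omega$ or $(v,m)\in\omega$.

These conditions are invariant under $m\mapsto c-m$ for every even integer $c$. Put
$$X_t=\{u:(u,\operatorname{rk}u+2t+1)\in\omega\},\quad Y_t=\{u:(u,\operatorname{rk}u+2t)\in\omega\},\quad I_t=Q\setminus Y_t.$$
Then (C1) and (C2) say exactly that each $(X_t,Y_t)$ is a cube and $X_t\subseteq I_{t+1}$.

For a finite set $V$ of sites and a configuration $\omega$, define the convex family
$$\mathcal X(V,\omega)=\{Z\subseteq V: Z\cup(\omega\setminus V)\text{ is a configuration}\},$$
and let $C(V,\omega)$ be its complex.

A *pinning* prescribes, for finitely many sites, whether they belong to $\omega$. A finite set $V$ of unpinned sites is a *witness* if $C(V,\omega)$ is acyclic for every configuration $\omega$ satisfying the pinning. The pinning is *null* if it has a witness. Filtering by fibres shows that every larger finite set of unpinned sites is again a witness.

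**Lemma 3.1.** *Let each of $\mathcal A,\mathcal B\subseteq J(Q)$ be the set of ideals containing, or the set of ideals omitting, some element of $Q$. Let $t\ge1$. The pinning "$I_0\in\mathcal A$ and $I_t\in\mathcal B$" is null if and only if $\mathbb S^t\mathcal D_{\mathcal A}\subseteq\mathcal D_{J(Q)\setminus\mathcal B}$.*

*Proof.* For $a<b$ let $V_{a,b}=\{(u,m):2a<m-\operatorname{rk}u<2b\}$. These sites carry the variables $X_a,Y_{a+1},\dots,Y_{b-1},X_{b-1}$. Iterating (2.2) gives, up to shift,
$$C(V_{a,b},\omega)\cong(\mathbb S^{b-a}S_{I_a})(I_b).$$
Every term of the iterated complex comes from a configuration: extend it in both directions by constant cubes $(I,Q\setminus I)$. If the inclusion holds, then $V_{0,t}$ is therefore a witness.

Conversely, suppose that the pinning is null. For large $L$, the set $V_{-L,t+L}$ minus the two pinned sites is a witness. The same iteration identifies its complexes with the values of
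$$\mathbb S^Le_{\mathcal B}\,\mathbb S^te_{\mathcal A}\,\mathbb S^LS_I .$$
So these objects vanish for all $I$. The objects $\mathbb S^LS_I$ generate $\mathcal D(Q)$, and $\mathbb S$ is an equivalence. Hence $e_{\mathcal B}\mathbb S^te_{\mathcal A}=0$, which is the required inclusion. ∎

**Proposition 3.2 (reflection).** *Let $d\ge1$ and $d'=d+\operatorname{rk}v-\operatorname{rk}u\ge1$. If $\mathbb S^d\mathrm{In}_u\subseteq\mathrm{Out}_v$, then $\mathbb S^{d'}\mathrm{In}_v\subseteq\mathrm{Out}_u$.*

*Proof.* By Lemma 3.1, the pinning that excludes $(u,\operatorname{rk}u)$ and $(v,\operatorname{rk}v+2d)$ is null. The symmetry $m\mapsto2\operatorname{rk}v+2d-m$ carries it to the pinning that excludes $(v,\operatorname{rk}v)$ and $(u,\operatorname{rk}u+2d')$. Apply Lemma 3.1 again. ∎

## 4. Good elements and rigidity

Let $Q$ be graded of rank $r$, with an order-reversing involution $u\mapsto u^*$. Call $u$ *good* if every sequence of ideals
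$$I_0\to I_1\to\dots\to I_{\operatorname{rk}u}\quad\text{with }u\in I_0$$
satisfies $u^*\notin I_{\operatorname{rk}u}$.

**Proposition 4.1.** *If $u$ is good, then $\mathbb S^{r+2}\mathrm{In}_u=\mathrm{In}_u$.*

*Proof.* Put $d=\operatorname{rk}u$ and $d'=\operatorname{rk}u^*=r+1-d$. Lemma 2.4 gives the first inclusion below, and Proposition 3.2 then gives the second:
$$\mathbb S^d\mathrm{In}_u\subseteq\mathrm{Out}_{u^*},\qquad \mathbb S^{d'}\mathrm{In}_{u^*}\subseteq\mathrm{Out}_u.$$
The formula $(\delta M)(I)=M(Q\setminus I^*)^\vee$ defines an anti-autoequivalence. It satisfies $\delta\mathbb S\cong\mathbb S^{-1}\delta$ and exchanges $\mathrm{In}_v$ with $\mathrm{Out}_{v^*}$. Applying $\delta$ to either inclusion gives the reverse inclusion, so both are equalities.

Take right orthogonals in the second equality. By (2.1) we get $\mathbb S^{d'+1}\mathrm{Out}_{u^*}=\mathrm{In}_u$. Combine this with the first equality. ∎

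Now let $Q_k$ be either $\mathsf P\times[k]$ or $[k]^3/G$, with $Q_0=\emptyset$. The *level* of $(p,\gamma)\in\mathsf P\times[k]$ is $\gamma$. The *levels* of an element of $[k]^3/G$ are its three coordinates. The *bottom layer* consists of the elements having $1$ as a level.

**Proposition 4.2 (rigidity).** *Let $\Theta$ be an autoequivalence of $\mathcal D(Q_k)$ with $\Theta\,\mathrm{In}_u=\mathrm{In}_u$ for all $u$ in the bottom layer. Then there is an integer $n$ with $\Theta P_J\cong\Sigma^nP_J$ for all $J$.*

*Proof.* We use induction on $k$. The case $k=0$ is clear.

*Step 1: a string of functors.* Monotone maps of chains act on levels. For $1\le i\le k$, let $d_i:[k-1]\to[k]$ be the injection omitting $i$, and put $\pi_iJ=d_i^{-1}(J)$ for $J\in J(Q_k)$. For $0\le i\le k$, let $s_i(x)=x$ if $x\le i$, and $s_i(x)=x-1$ otherwise. For $I\in J(Q_{k-1})$ put
$$\sigma_iI=\{u\in Q_k: s_iu\in I\text{, or }s_iu\text{ has a level }0\}.$$
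We have $s_{i-1}d_i=s_id_i=\mathrm{id}$. We also have $d_is_{i-1}\le\mathrm{id}\le d_is_i$ wherever these composites are defined. Hence
$$\pi_iJ\subseteq I\iff J\subseteq\sigma_{i-1}I,\qquad \pi_iJ\supseteq I\iff J\supseteq\sigma_iI.\tag{4.1}$$
The map $\sigma_0$ identifies $J(Q_{k-1})$ with the up-set of ideals containing the bottom layer. The map $\sigma_k$ identifies it with the down-set of ideals contained in $Q_{k-1}$.

Define exact functors $F_0,\dots,F_{k+1}:\mathcal D(Q_{k-1})\to\mathcal D(Q_k)$ as follows. For $1\le i\le k$ put $F_iM=M\circ\pi_i$. Let $F_0$ and $F_{k+1}$ be extension by zero along $\sigma_0$ and $\sigma_k$ respectively. By (4.1) and the descriptions of $\sigma_0$ and $\sigma_k$,
$$F_{i+1}P_I=P_{\sigma_iI},\qquad F_iE_I=E_{\sigma_iI}\qquad(0\le i\le k),$$
naturally in $I$. Therefore $\mathbb SF_{i+1}\cong F_i\mathbb S$, and so $F_i\cong\mathbb S^{-i}F_0\mathbb S^i$.

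*Step 2: the induction.* The functor $F_0$ is fully faithful. Its essential image is the intersection of the $\mathrm{In}_u$ over the bottom layer. Thus $\Theta F_0\cong F_0\Theta'$ for some autoequivalence $\Theta'$ of $\mathcal D(Q_{k-1})$. Since $\Theta$ and $\Theta'$ commute with Serre functors, Step 1 gives $\Theta F_i\cong F_i\Theta'$ for every $i$.

For $u$ in the bottom layer of $Q_{k-1}$, we have $M\in\mathrm{In}_u$ if and only if $F_{k+1}M\in\mathrm{In}_u$. So $\Theta'$ satisfies the hypothesis of the proposition. By induction there is an $n$ with $\Theta'P_I\cong\Sigma^nP_I$ for all $I$. Applying $F_1$ gives $\Theta P_{\sigma_0I}\cong\Sigma^nP_{\sigma_0I}$.

For any ideal $J$ of $Q_k$, the union of $J$ and the bottom layer has the form $\sigma_0I$. By (2.1), $\Theta$ also preserves $\mathrm{Out}_u$ for $u$ in the bottom layer. Lemma 2.1 now gives $\Theta P_J\cong\Sigma^nP_J$. ∎

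## 5. The bottom layer of $\mathsf P\times[k]$ is good

Goodness is a combinatorial property. We prove it using quiver representations over $\mathbb C$, independently of the field $\Bbbk$.

### Minuscule posets

Every minuscule poset occurs in a simply laced type with the same Coxeter number: the cominuscule posets of $B_n$ and $C_n$ occur in $A_{2n-1}$ and $D_{n+1}$. So let $\Delta$ be a simply laced Dynkin quiver, and let $\mu$ be a vertex whose coefficient in the highest root is $1$.

We use the standard description of $D^b(\mathbb C\Delta)$ as a mesh category [H]. Write $\nu$ for its Serre functor and $\tau=\Sigma^{-1}\nu$. The indecomposables are pairs $(i,n)$, where $i$ is a vertex and $n$ is an integer whose parity depends on $i$. We call $n$ the rank. Irreducible maps go from $(i,n)$ to $(j,n+1)$ for $j$ adjacent to $i$, and
$$\tau(i,n)=(i,n-2),\qquad \nu(i,n)=(i',n+h-2),$$
where $i\mapsto i'$ is the diagram involution $-w_0$. Indecomposables have endomorphism ring $\mathbb C$. Every non-isomorphism between them is a sum of composites of irreducible maps. The reflection $\rho(i,n)=(i,2-n)$ satisfies $\dim\operatorname{Hom}(\rho V,\rho W)=\dim\operatorname{Hom}(W,V)$.

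Normalize the ranks so that the projective at $\mu$ is $B=(\mu,1)$. Let $B'=\nu B$ be the injective at $\mu$. Let $\mathsf P$ be the set of indecomposable representations supported at $\mu$, ordered by the paths of irreducible maps within this set. This is the minuscule poset of $(\Delta,\mu)$; see [GPT]. It has minimum $B$ and maximum $B'$, and it is graded with ranks $1,\dots,h-1$.

Let $\chi$ be the indicator function of $\mathsf P$. For every indecomposable $W$,
$$\dim\operatorname{Hom}(B,W)=\dim\operatorname{Hom}(W,B')=\chi(W).$$

**Lemma 5.1.** *For $u,v\in\mathsf P$, the following are equivalent: (a) $u\le v$; (b) some map $u\to v$ is nonzero at $\mu$; (c) $\operatorname{Hom}(u,v)\ne0$.*

*Proof.* Irreducible maps are injective or surjective, so those within $\mathsf P$ are bijective at $\mu$. Thus (a) implies (b). If (b) holds and $u\ne v$, then some composite of irreducible maps from $u$ to $v$ is nonzero at $\mu$. It stays in $\mathsf P$, which gives (a). Clearly (b) implies (c).

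Assume (c), and use induction on $\operatorname{rk}v-\operatorname{rk}u$. If $\operatorname{Ext}^1(v,u)=0$, then every nonzero map $u\to v$ is injective or surjective [HR, Lemma 4.1], so (b) holds. Otherwise take a nonsplit extension of $v$ by $u$, and a summand $w\in\mathsf P$ of its middle term. The components $u\to w$ and $w\to v$ are nonzero non-isomorphisms, since otherwise the extension would split. By induction $u\le w\le v$. ∎

The involution $W^*=\nu\rho W$ preserves $\mathsf P$, because
$$\dim\operatorname{Hom}(B,W^*)=\dim\operatorname{Hom}(\rho W,B)=\dim\operatorname{Hom}(B,W).$$
It reverses the order, by Lemma 5.1. In coordinates it is $(i,n)\mapsto(i',h-n)$, so in type $A$ it is the half-turn of the rectangle. On $\mathsf P\times[k]$ we put $(p,\gamma)^*=(p^*,k+1-\gamma)$.

### A monotone invariant

For an indecomposable $W$ and any object $M$, define
$$b_W(M)=\min_x\ \dim\ker\big(x:\operatorname{Hom}(W,M)\to\operatorname{Hom}(W,M)\big),$$
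where $x$ runs over the nilpotent endomorphisms of $M$. This is the least possible number of Jordan blocks. It is positive if and only if $\operatorname{Hom}(W,M)\neq0$. For $Z\subseteq\mathsf P$ put $b_W(Z)=b_W(\bigoplus_{u\in Z}u)$.

Write $M=\bigoplus M_l$, with the indecomposable summands ordered by weakly increasing rank. Call $x$ *triangular* if its component $M_l\to M_{l'}$ vanishes unless $l<l'$. Every nilpotent endomorphism is conjugate to a triangular one: triangularize its scalar block on each isotypic component. Hence a generic triangular $x$ attains the minimum.

**Lemma 5.2.** *If every indecomposable summand of $M$ occurs in $M'$, then $b_W(M)\le b_W(M')$.*

*Proof.* It suffices to show that $b_W$ cannot increase when an indecomposable summand $V$ is deleted or duplicated. Let $x=\begin{pmatrix}a&b\\c&0\end{pmatrix}$ be a triangular endomorphism of $M''\oplus V$. All kernels are taken after applying $\operatorname{Hom}(W,-)$.

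For deletion, replace the entry $0$ by a generic scalar $\varepsilon\ne0$. The dimension of the kernel does not increase. The new kernel is isomorphic to that of $a-\varepsilon^{-1}bc$, which is a triangular endomorphism of $M''$.

For duplication, use the endomorphism $(w,y,z)\mapsto(aw+bz,\,cw,\,y)$ of $M''\oplus V\oplus V$. It is triangular when the two copies take the place of $V$ in the ordering. Its kernel is isomorphic to that of $x$. ∎

For an ideal $I$ of $\mathsf P\times[k]$, let $Z^-(I)$ and $Z^+(I)$ be the projections to $\mathsf P$ of $\max I$ and $\operatorname{add}I$.

**Lemma 5.3.** *If $b_{\tau^{-1}W}(Z^+(I))\ge1$, then*
$$b_W(Z^-(I))\ \ge\ b_{\tau^{-1}W}(Z^+(I))+\chi(W)-\chi(\Sigma W).$$

*Proof.* Let $f(u)=|\{\gamma:(u,\gamma)\in I\}|$, and let $L_\gamma=\{u:f(u)\ge\gamma\}$ for $1\le\gamma\le k$. Then
$$Z^-(I)=\bigcup_\gamma\max L_\gamma,\qquad Z^+(I)=\{u: f(u)<k\text{, and }f(v)>f(u)\text{ for all }v<u\}.$$
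Put $M=\bigoplus_\gamma\bigoplus_{a\in\max L_\gamma}a$. Order the summands by increasing rank, breaking ties by decreasing $\gamma$. Choose a generic pair consisting of a triangular endomorphism $x$ of $M$ and a map $\xi:M\to B'$. By Lemma 5.2, $x$ has exactly $b_W(Z^-(I))$ Jordan blocks on $\operatorname{Hom}(W,M)$.

*Step 1. For $u\in\mathsf P$, the map $x^{f(u)}$ kills $\operatorname{Hom}(u,M)$. If $f(u)\geq1$, then $\xi x^{f(u)-1}$ does not.*

By Lemma 5.1, a nonzero term of $x^j\varphi$, with $\varphi:u\to M$, passes through $j+1$ distinct summands that form a weakly increasing sequence above $u$. Each $\max L_\gamma$ is an antichain. So these summands come from distinct $\gamma$, and each of these $L_\gamma$ contains $u$. Thus $j+1\le f(u)$. The same argument shows that $x^k=0$.

For $j=f(u)\ge1$, choose $u\le a_j\le\dots\le a_1$ with $a_\gamma\in\max L_\gamma$. Take maps $u\to a_j\to\dots\to a_1\to B'$ that are nonzero at $\mu$. They give one pair $(x,\xi)$ with the second property. The property is open, so it holds for the generic pair.

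*Step 2. An exact sequence.*

Let $x$ act on $(B')^k$ by $(y_0,\dots,y_{k-1})\mapsto(y_1,\dots,y_{k-1},0)$. The map
$$\Xi=(\xi,\xi x,\dots,\xi x^{k-1}):M\to(B')^k$$
commutes with $x$. Let $K$ be this two-term complex, in degrees $0$ and $1$. Then $x$ acts nilpotently on $K$. For each indecomposable $V$ there is an exact sequence of modules over $\Lambda=\mathbb C[x]/(x^k)$:
$$\Lambda^{\chi(\Sigma V)}\to\operatorname{Hom}(V,K)\to\operatorname{Hom}(V,M)\xrightarrow{\ \Xi\ }\Lambda^{\chi(V)}\to\operatorname{Hom}(V,\Sigma K).\tag{5.1}$$
For $V=u\in\mathsf P$, Step 1 shows that the image of $\Xi$ is $U_u=\ker(x^{f(u)}:\Lambda\to\Lambda)$.

*Step 3. Every $u\in Z^+(I)$ is a summand of $\tau^{-1}K$.*

Since $f(u)<k$, there is a map $\varphi:u\to(B')^k$ that is killed by $x^{f(u)+1}$ but is not in $U_u$. Its image $\psi:u\to\Sigma K$ is nonzero.

Let $g:V\to u$ be a non-isomorphism with $V$ indecomposable. Then $\varphi g=0$ unless $V=v\in\mathsf P$ with $v<u$. In that case $f(v)\ge f(u)+1$, so $\varphi g\in U_v$. In both cases $\psi g=0$.

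Now $\Sigma K=\nu\tau^{-1}K$. By Serre duality, $\psi$ is a nonzero linear form on $\operatorname{Hom}(\tau^{-1}K,u)$ that vanishes on all maps factoring through such a $g$. This is possible only if $u$ is a summand of $\tau^{-1}K$.

*Step 4. Counting blocks.*

Let $\beta$ be the number of Jordan blocks of $x$ on $\operatorname{Hom}(W,K)$. By Step 3 and Lemma 5.2,
$$\beta\ge b_{\tau^{-1}W}(\tau^{-1}K)\ge b_{\tau^{-1}W}(Z^+(I))\ge1.$$

Suppose that $W\notin\mathsf P$. By (5.1), $\operatorname{Hom}(W,K)$ maps onto $\operatorname{Hom}(W,M)$, and the kernel is generated by at most $\chi(\Sigma W)$ elements. Hence $b_W(Z^-(I))\ge\beta-\chi(\Sigma W)$.

Suppose that $W=u\in\mathsf P$. Then $\chi(\Sigma W)=0$, and (5.1) gives
$$0\to\operatorname{Hom}(u,K)\to\operatorname{Hom}(u,M)\to U_u\to0.$$
By Step 1 this is a sequence of modules over $\mathbb C[x]/(x^{f(u)})$, and $f(u)\ge1$ because $\beta\ge1$. The module $U_u$ is free of rank one over this ring. So the sequence splits, and $b_W(Z^-(I))=\beta+1$. ∎

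**Proposition 5.4.** *Every element $(p,1)$ of $\mathsf P\times[k]$ is good.*

*Proof.* Put $d=\operatorname{rk}p$, and let $I_0\to\dots\to I_d$ with $(p,1)\in I_0$. Then $Z^-(I_{t-1})\subseteq Z^+(I_t)$ for $1\le t\le d$. Put
$$W_t=\tau^tp,\qquad \chi_t=\chi(W_t),\qquad \beta_t=b_{W_t}(Z^-(I_t)).$$
The object $W_t$ has rank $d-2t$, so $\chi_t=0$ for $t\ge d/2$. Also $\Sigma W_t=\nu W_{t-1}=(W_{d-t})^*$, so $\chi(\Sigma W_t)=\chi_{d-t}$.

The set $Z^-(I_0)$ contains an element above $p$, so $\beta_0\ge1$. If $\beta_{t-1}\ge1$, then Lemmas 5.2 and 5.3 give
$$\beta_t\ge\beta_{t-1}+\chi_t-\chi_{d-t}.$$
For $t\le d-1$, the sum $\sum_{s=1}^t(\chi_s-\chi_{d-s})$ is nonnegative. Indeed, if $t\le d/2$, its negative terms vanish. If $t\ge d/2$, its positive terms add up to all of $\sum_{s=1}^{d-1}\chi_s$. By induction, $\beta_{d-1}\ge1$.

Hence $\operatorname{Hom}(W_{d-1},u)\ne0$ for some $u\in Z^-(I_{d-1})\subseteq Z^+(I_d)$. Since $\nu W_{d-1}=p^*$, Serre duality and Lemma 5.1 give $u\le p^*$. As $u\in Z^+(I_d)$, we have $(u,k)\notin I_d$. Therefore $(p^*,k)\notin I_d$. ∎

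## 6. Proof of Theorem A

In both cases $Q$ is graded of rank $N-2$. Every element of its bottom layer is good. In case (1) this is Proposition 5.4.

For case (2), apply Proposition 5.4 to $\mathsf P=[k]\times[k]$ in each of the three directions. It shows that every element of $[k]^3$ with a coordinate equal to $1$ is good for the antipodal involution. This involution descends to $[k]^3/G$. The ideals of $[k]^3/G$ are the $G$-invariant ideals of $[k]^3$, and this identification respects $\max$, $\operatorname{add}$ and ranks. So goodness descends as well.

By Propositions 4.1 and 4.2 there is an $n$ with $\mathbb S^NP_J\cong\Sigma^nP_J$ for all $J$. Lemma 2.2 gives $\mathbb S^N\cong\Sigma^n$, and Lemma 2.4 gives $n=|Q|$. ∎

## 7. Proof of Theorem B

We return to the configurations of §3. Write $\omega_m=\{u:(u,m)\in\omega\}$.

**Lemma 7.1.** *Suppose that a null pinning involves only sites at two times $m_0<m_1$. Then $Q\times\{m_0+1,\dots,m_1-1\}$ is a witness.*

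*Proof.* Let $V$ be a witness whose latest time is $m\ge m_1$. Let $V'$ be $V$ without its sites at time $m$. We show that $C(V',\omega)$ is acyclic for every $\omega$ satisfying the pinning, by induction on $|\omega_m|$.

This complex does not depend on $\omega$ after time $m$. So we may assume that $\omega_{m+1},\omega_{m+2},\dots$ are alternately $Q\setminus\omega_m$ and $\omega_m$. This is still a configuration, because $Q\setminus\omega_m\supseteq\omega_{m-1}$, and it still satisfies the pinning.

Filter the acyclic complex $C(V,\omega)$ by fixing the sites at time $m$. By (C1), its nonzero fibres are complexes $C(V',\omega')$ with $\omega'_m\subseteq\omega_m$. All of them except $C(V',\omega)$ are acyclic by induction. So $C(V',\omega)$ is acyclic too.

In this way we remove all times $\ge m_1$, and by symmetry all times $\le m_0$. Finally we enlarge the remaining witness. ∎

**Lemma 7.2.** *Let an involution $\iota$ of $V$ preserve a convex family $\mathcal X\subseteq2^V$. Regard the invariant members of $\mathcal X$ as a family $\mathcal X^\iota$ of subsets of $V/\iota$. If $C(\mathcal X)$ is acyclic over $\mathbb F_2$, then $C(\mathcal X^\iota)$ is acyclic over every field of characteristic $0$ or $2$.*

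*Proof.* Let $T$ be the one-point compactification of $\{y\in\mathbb R_{\ge0}^V:\operatorname{supp}y\in\mathcal X\}$. Then $C(\mathcal X)$ is the reduced cellular cochain complex of $T$, and $C(\mathcal X^\iota)$ is that of the fixed set $T^\iota$. By Smith's theorem [B, Chapter III], the fixed set of an involution of a finite $\mathbb F_2$-acyclic complex is $\mathbb F_2$-acyclic. The universal coefficient theorem gives the other fields. ∎

**Proposition 7.3.** *Let $Q$ be graded of even rank, with an order-reversing involution $\iota$. Let $H$ be the ideal generated by the elements $u$ with $u\lessdot\iota u$. Suppose that*
$$Q=H\sqcup\iota H\sqcup R\sqcup\iota R,$$
*where no element of $R$ is comparable with an element of $\iota R$. If $\mathbb S^N$ is a power of $\Sigma$ on $\mathcal D(Q)$ over $\mathbb F_2$, then the same holds on $\mathcal D(R)$ in characteristics $0$ and $2$.*

*Proof.* The subset $R$ is convex, so it inherits the covers and the rank function of $Q$. Since $Q$ has even rank, the map $(u,m)\mapsto(\iota u,m)$ exchanges even and odd sites. It therefore preserves (C1) and (C2).

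Let $\omega$ be an invariant configuration. If $u\lessdot\iota u$, then (C2) forces $u\in X_t$ for all $t$. Each $X_t$ is an ideal, so $H\subseteq X_t$. Thus $\omega$ consists of the odd sites over $H$ and of the even sites over $\iota H$. These values satisfy every instance of (C2) that involves $H$ or $\iota H$. Hence restriction is a bijection from the invariant configurations of $Q$ to all configurations of $R$.

Fix $u\in R$. Consider either of the pinnings "$u\in I_0$, $u\notin I_N$" and "$u\notin I_0$, $u\in I_N$". By Lemma 3.1 it is null for $Q$ over $\mathbb F_2$. By Lemma 7.1 it has the invariant witness $Q\times D$, where $D=\{m:\operatorname{rk}u<m<\operatorname{rk}u+2N\}$.

Take a configuration of $R$ that satisfies the pinning, and extend it to an invariant configuration $\omega$ of $Q$. The family $\mathcal X(Q\times D,\omega)^\iota$ is $\mathcal X(R\times D,\omega|_R)$ with one fixed set added to every member. By Lemma 7.2, the pinning is null for $R$ in characteristics $0$ and $2$.

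By Lemma 3.1, the functor $\mathbb S^N$ on $\mathcal D(R)$ therefore maps every $\mathrm{In}_u$ and every $\mathrm{Out}_u$ into itself. The indecomposables of $\bigcap_u\mathrm{Out}_u$ are the shifts of $P_\emptyset$, so $\mathbb S^NP_\emptyset\cong\Sigma^nP_\emptyset$ for some $n$. Applying $\mathbb S$ gives $\mathbb S^NP_R\cong\Sigma^nP_R$. Lemmas 2.1 and 2.2 finish the proof. ∎

In this setting, consider the ideals $I$ of $Q$ such that $u\in I\iff\iota u\notin I$. The map $I\mapsto I\cap R$ is a bijection from these ideals to $J(R)$. This defines the lattice structure on the complementary symmetry classes.

Theorem B follows by applying Proposition 7.3 in three cases. In each, Theorem A supplies the hypothesis on $Q$, and $Q$ has even rank $N-2$.

**Type $A$.** Take $Q=[n]\times[n]\times[2k]$, so that $N=2n+2k$. Put
$$\iota(x,y,z)=(n+1-y,\ n+1-x,\ 2k+1-z).$$
Then $u\lessdot\iota u$ exactly when $x+y=n+1$ and $z=k$. So
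$$H=\{x+y\le n+1,\ z\le k\},$$
and we may take $R=\{x+y\ge n+2,\ z\le k\}$. Its image $\iota R=\{x+y\le n,\ z>k\}$ is incomparable with it. The map $(x,y)\mapsto\epsilon_{n+1-x}-\epsilon_y$ identifies $R$ with $\Phi^+(A_{n-1})\times[k]$. This root system has $h=n$.

**Types $B$ and $C$.** Take $n=2l$, and restrict the preceding sets to $x\le y$. Now $Q$ is the product of $[2k]$ with a shifted staircase of Coxeter number $2n$, so again $N=2n+2k$. The set $R$ becomes the product of $[k]$ with the quotient of $\Phi^+(A_{2l-1})$ by its diagram symmetry. That quotient is $\Phi^+(C_l)\cong\Phi^+(B_l)$, which has $h=2l=n$.

In both cases $N=2(h+k)$, and $R$ is graded of rank $h+k-2$. Lemma 2.4 shows that the shift is $2|R|$. This proves part (1).

**The cyclic and totally symmetric classes.** Take $Q=[2n]^3/G$, so that $N=6n$. Let $\iota$ be induced by
$$(x,y,z)\mapsto(2n+1-y,\ 2n+1-x,\ 2n+1-z),$$
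which normalizes $G$. Write $x\le y\le z$ for the sorted coordinates of an element $u$. They are monotone functions on $Q$.

If $u\le\iota u$, then $x+z\le2n+1$ and $y\le n$. Comparing ranks shows that $u\lessdot\iota u$ forces $x+z=2n+1$ and $y=n$. Conversely, these equations imply $u\lessdot\iota u$, as one sees by rotating the coordinate $n$ into the last position. Hence
$$H=\{x+z\le2n+1,\ y\le n\},$$
and we may take $R=\{x+z\le2n,\ y>n\}$. Its image $\iota R=\{x+z\ge2n+2,\ y\le n\}$ is incomparable with it.

For $G=C_3$, the lattice $J(R)$ consists of the cyclically symmetric transpose-complementary plane partitions. For $G=S_3$, it consists of the totally symmetric self-complementary ones. Proposition 7.3 proves part (2). ∎
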